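# Strong singularities in spatially curved loop quantum cosmology: an exact criterion and its exceptional solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when strong curvature singularities occur in the holonomy-corrected effective dynamics of $k=\pm1$ loop quantum cosmology, for arbitrary matter and over the entire evolution. The open model has none. The closed model has one exactly when the scale factor is integrable over an infinite interval of cosmic time. We exclude this for a broad class of fluids, including all parameter values of the equation of state studied numerically by Singh and Vidotto. For any number of scalar fields with a potential bounded below, the geodesically incomplete solutions form a meagre set of measure zero. This set need not be empty. With an ordinary massive scalar field, a continuum of macroscopic closed universes contract without a bounce into a Tipler strong singularity of infinite density. For a natural class of convex potentials, such solutions exist if and only if $\int^\infty d\phi/V$ converges.

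## I. Introduction

General relativity predicts the end of its own validity in even the simplest cosmological models. Besides the big bang and the big crunch, fluids with unusual equations of state produce big rip, sudden, big freeze and higher-derivative singularities [1]. These events differ in severity. A singularity is called strong if it focuses freely falling bodies in the sense of Tipler or Królak [2–4], and weak otherwise.

In loop quantum cosmology (LQC), holonomy corrections place a universal bound on the Hubble rate. Singh used this bound to exclude strong singularities in the flat isotropic model [5]. Singh and Vidotto [6] then examined the closed and open models [7, 8]. For the three-parameter equation of state of Ref. [1], their numerical solutions showed resolution of every strong singularity. Saini and Singh later gave arguments for arbitrary matter in Bianchi IX spacetimes [9] and in modified versions of LQC [10]. The conclusion is now usually stated without qualification: for arbitrary matter, with or without spatial curvature, the effective spacetime is geodesically complete and has no strong singularities [9, 11].

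A bound on the expansion, however, controls only finite intervals of cosmic time, and a geodesic can cross an infinite interval in finite affine parameter. This is familiar from inflation [12], from dark energy models [13] and from effective descriptions of flat collapse [14]. It matters especially in the closed model. There the effective constraint does not bound the energy density, and Dupuy and Singh have found bounces above the critical density of the flat model [15]. One may therefore ask whether a closed universe can fail to bounce altogether.

We show that it can, and we prove that this is exceptional. We first obtain a necessary and sufficient condition for a strong singularity that makes no assumption on the matter. For fluids, this turns the numerical conclusion of Ref. [6] into a theorem. For scalar fields it yields three results which, to our knowledge, are new: completeness for almost all initial data, existence of strongly singular solutions, and a sharp condition on the potential for their existence.

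The paper is arranged as follows. Section II describes geodesics, the strength of singularities and the matter models. Section III presents the effective dynamics and the criterion. Section IV applies it to fluids and scalar fields. Section V summarizes the results and their limits.

## II. Classical theory

### A. Geodesics and strength of singularities

Consider the metric $-dt^2+a(t)^2d\Sigma_k^2$, whose spatial slices are complete and have curvature $k/a^2$. Let $a$ be positive and $C^2$ on $[0,t_+)$, with $t_+\le\infty$, and write $H=\dot a/a$. The curvature may diverge at $t_+$. We discuss the future only, since statements about the past follow by time reversal.

A causal geodesic with affine parameter $\tau$ and conserved comoving momentum $p\ge0$ obeys

$$
\frac{dt}{d\tau}=\frac Wa,\qquad W=\sqrt{\epsilon a^2+p^2},\tag{1}
$$

where $\epsilon=1$ for timelike and $\epsilon=0$ for null geodesics.

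Suppose the geodesic ends at a finite parameter $\tau_+$. For $\tau_1<\tau_+$, let $\mathcal V(\tau)$ be the volume spanned by three independent orthogonal Jacobi fields that vanish at $\tau_1$. In the null case, use the area spanned by two transverse fields. We adopt the standard definitions [2–4]:

- The end is *Tipler strong* if $\liminf_{\tau\to\tau_+}\mathcal V=0$ for every $\tau_1$.
- It is *Królak strong* if, for every $\tau_1$, $d\mathcal V/d\tau<0$ somewhere in $(\tau_1,\tau_+)$.

The first property implies the second. We call the end *weak* if it has neither.

In this subsection and in the proof of Theorem 1, a prime denotes $d/d\tau$. The Jacobi equation is diagonal in a parallel frame adapted to the motion. The two transverse components, and the longitudinal component in the timelike case, satisfy

$$
J_\perp''=\Big(\frac{a''}{a}-\frac{kp^2}{a^4}\Big)J_\perp,\qquad
J_\parallel''=\frac{\ddot a}{a}J_\parallel=\frac{W''}{W}J_\parallel .
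$$

The solutions vanishing at $\tau_1$ are

$$
J_\perp=\frac ap\,\mathrm{sn}_k(p\eta),\qquad
\eta=\int_{\tau_1}^\tau\frac{d\tau}{a^2},\qquad
J_\parallel=W\int_{\tau_1}^\tau\frac{d\tau}{W^2}.\tag{2}
$$

Here $\mathrm{sn}_{1}=\sin$ and $\mathrm{sn}_{-1}=\sinh$, and $J_\perp=a\eta$ if $p=0$. Up to a constant factor, $\mathcal V$ equals $J_\perp^2J_\parallel$ for timelike geodesics and $J_\perp^2$ for null ones.

### B. Matter models

Matter is minimally coupled and obeys $\dot\rho=-3H(\rho+P)$. The fluid used in Ref. [6] has $\rho>0$ and

$$
P=-\rho-\frac{AB\rho^{2\alpha-1}}{A\rho^{\alpha-1}+B}.\tag{3}
$$

If $\alpha=1$ or $AB=0$, the ratio $P/\rho$ is constant. Otherwise the conservation law integrates to

$$
2Ax+Bx^2=6AB(1-\alpha)\ln(a/a_o),\qquad x=\rho^{1-\alpha}.\tag{4}
$$

We also consider scalar fields $\phi\in\mathbb R^n$, with

$$
\rho=\tfrac12|\dot\phi|^2+V(\phi),\qquad \Pi=a^3\dot\phi,\qquad \dot\Pi=-a^3\nabla V.\tag{5}
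$$

Throughout, the potential $V$ is $C^2$ and bounded below.

## III. Effective dynamics in LQC

### A. The curvature term

We use the effective Hamiltonian of Refs. [6–8]. Let $\gamma$ be the Barbero–Immirzi parameter and $\Delta$ the area gap. Set

$$
\kappa=\frac{8\pi G}{3},\qquad \ell=\gamma\sqrt\Delta,\qquad
\mu=\frac{\sqrt\Delta}{a},\qquad \rho_c=\frac1{\kappa\ell^2}.
$$

In terms of the connection $c$, the variables $b=(c-k)/(\gamma a)$ and $v=a^3$ satisfy $\{b,v\}=4\pi G$. The Hamiltonian is

$$
\mathcal H=-\frac v\kappa\big[s^2+K(a)\big]+v\rho,\qquad s=\frac{\sin\ell b}{\ell},\tag{6}
$$

where

$$
K=-\frac1{a^2}\quad(k=-1),\qquad
K=\frac{(1+\gamma^2)\mu^2-\sin^2\mu}{\ell^2}\quad(k=+1).
$$

Define $S=-\frac a2\,dK/da$ and $T=-a\,dS/da$. The constraint and Hamilton's equations give

$$
\kappa\rho=K+s^2,\qquad H=\frac{\sin2\ell b}{2\ell},\qquad
\dot b=S-\frac{3\kappa}2(\rho+P).\tag{7}
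$$

In particular,

$$
|H|\le H_*:=\frac1{2\ell},\qquad 0\le\kappa\rho-K\le\frac1{\ell^2}.\tag{8}
$$

The oscillating terms of the closed model are controlled by the following inequalities.

**Lemma.** *For $k=+1$ and all $a>0$,*

$$
\frac1{a^2}\le S\le\frac{1+2\gamma^{-2}}{a^2},\qquad S\le T\le4S,\qquad \frac S2\le K\le2S.\tag{9}
$$

*Proof.* With $z=2\mu$,

$$
\gamma^2a^2S=1+\gamma^2-\frac{\sin z}z,\qquad
\gamma^2a^2T=2(1+\gamma^2)-\frac{\sin z}z-\cos z .
$$

The bounds on $S$ and the inequality $S\le T$ are immediate.

The inequality $T\le4S$ follows from the Cusa–Huygens inequality $3\sin z\le z(2+\cos z)$. This holds for all $z\ge0$, because $z-3\sin z/(2+\cos z)$ vanishes at zero and has derivative $(1-\cos z)^2/(2+\cos z)^2$.

Finally, $K$ and $S$ vanish at $\mu=0$, while

$$
\mu\partial_\mu(2K-S)=4S-T\ge0,\qquad \mu\partial_\mu(2S-K)=2(T-S)\ge0 .
$$

This gives the bounds on $K$. ∎

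### B. Criterion for a strong singularity

The deciding condition is

$$
t_+=\infty\quad\text{and}\quad\int_0^\infty a\,dt<\infty.\tag{10}
$$

**Theorem 1.** *Consider a solution of (7) with arbitrary matter.*

*(a) If $t_+<\infty$, every causal geodesic has a weak end.*

*(b) If $t_+=\infty$, the spacetime is future causally geodesically complete unless (10) holds. If (10) holds, then $a\to0$ and the incomplete causal geodesics are exactly those with $p>0$.*

*(c) If (10) holds and $k=-1$, then $\rho\to-\infty$ and all these geodesics have weak ends.*

*(d) If (10) holds and $k=+1$, then $\rho$ and the Kretschmann scalar tend to $+\infty$, and all these geodesics have Tipler strong ends.*

*Thus a strong singularity, in either sense, occurs if and only if $k=+1$ and (10) holds.*

Part (a) is the finite-time statement of Refs. [5, 9, 10], proved here directly from the Jacobi fields. Part (b) specializes the standard completeness test for Robertson–Walker metrics [16].

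*Proof.* (a) By (8), $a$ has a finite positive limit at $t_+$. Hence $a'/a=HW/a$ and $W'/W=\epsilon Ha/W$ are bounded. For $\tau_1$ near $\tau_+$, the logarithmic derivatives of the fields (2) are therefore at least $c_1/(\tau-\tau_1)-c_2$, with positive constants independent of $\tau_1$. Taking $\tau_1$ close enough to $\tau_+$ makes $\mathcal V$ increasing on $(\tau_1,\tau_+)$.

(b) A positive function with $|\dot f|\le H_*f$ satisfies $\int_t^\infty f\ge f(t)/H_*$. If it is integrable, it therefore tends to zero. This applies to both $a$ and $a/W$.

By (1), the affine length is $\int_0^\infty(a/W)\,dt$, which is infinite for $p=0$. Let $p>0$. If (10) holds, the length is finite because $W\ge p$. Conversely, a finite length forces $a/W\to0$ and hence $a\to0$. Then $W$ is bounded, and (10) follows.

(c) Equation (8) gives $\kappa\rho\le\ell^{-2}-a^{-2}\to-\infty$. Since $\coth\ge1$ for positive arguments,

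$$
\frac{J_\perp'}{J_\perp}\ge\frac p{a^2}-\frac{H_*W}a,\qquad
\frac{J_\parallel'}{J_\parallel}\ge-H_* .
$$

The first lower bound tends to $+\infty$ as $a\to0$. So $\mathcal V$ is increasing when $\tau_1$ is late enough.

(d) By (8) and (9), $\kappa\rho\ge1/(2a^2)$. The Kretschmann scalar is

$$
12\big[(\ddot a/a)^2+(H^2+a^{-2})^2\big]\ge12/a^4 .
$$

For every $\tau_1$, Eq. (2) gives $|J_\perp|\le a/p\to0$, while $J_\parallel\le W(\tau_+-\tau_1)/p^2$ stays bounded. Hence $\mathcal V\to0$. ∎

In the open model, any lower bound $\rho\ge-\rho_0$ with $\rho_0\ge0$ gives $a\ge\ell(1+\rho_0/\rho_c)^{-1/2}$ by (8). Every such solution that exists for all time is then causally complete. From now on we take $k=+1$, and we call a solution *singular* if it satisfies (10).

**Remark.** As in Ref. [6], the Hamiltonian (6) omits inverse volume corrections. A singular solution eventually enters the regime $a\lesssim\ell_{\rm Pl}$, where this omission is not justified. Its existence shows that holonomy corrections alone do not keep the universe out of that regime. We return to this point in Sec. V.

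## IV. Matter models: analytical results

Below, $C$ denotes a positive constant whose value may change from line to line.

### 1. Fluids: The minimum radius

A closed universe can shrink indefinitely only if its density stays within a bounded distance of

$$
\rho_*(a)=(1+\gamma^2)\mu^2\rho_c=\frac{1+\gamma^{-2}}{\kappa a^2}.
$$

The term $\sin^2\mu$ in $K$ forces the density to oscillate about this curve as well.

**Theorem 2.** *Suppose that, for some $a_1>0$, the difference $\rho-\rho_*$ does not take both signs on the part of a solution where $a<a_1$. Then $\inf a>0$, and the solution has no strong singularity.*

*Proof.* The constraint reads

$$
\sin^2\ell b=\sin^2\mu+(\rho-\rho_*)/\rho_c ,
$$

and $|\dot\mu|=\mu|\sin\ell b\cos\ell b|/\ell$. If $\rho\ge\rho_*$, this gives $|\dot\mu|\le\mu|\cos\mu|/\ell$. If $\rho\le\rho_*$, it gives $|\dot\mu|\le\mu|\sin\mu|/\ell$.

Choose a zero $\mu_*$ of the relevant trigonometric function that exceeds both $\mu(0)$ and $\sqrt\Delta/a_1$. Near it, $|\dot\mu|\le C|\mu-\mu_*|$. By Grönwall's inequality, $\mu$ cannot reach $\mu_*$ in finite time. Thus $a>\sqrt\Delta/\mu_*$ throughout. ∎

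The hypothesis holds for every finite mixture of noninteracting fluids with constant $P/\rho$, because $\rho-\rho_*$ is then a finite sum of powers of $a$.

It also holds for the fluid (3) for all parameter values. Indeed, as $a\to0$, Eq. (4) makes $x^2$ comparable to $|\ln a|$. The density then grows at most as a power of $|\ln a|$, so $\rho<\rho_*$ at small $a$. With Theorem 1, this proves that the model of Ref. [6] has no strong singularity for any parameters or initial data, in either time direction.

### 2. Scalar fields: The generic solution

Every scalar field solution exists for all time. On a bounded time interval, (8) bounds $a$, $1/a$ and $\rho$, and hence also $\dot\phi$, $\phi$ and $\dot b$. By Theorem 1, each solution is therefore either future causally complete or singular.

Identify $b$ modulo $\pi/\ell$, and remove the equilibria from the surface $\mathcal H=0$. These are static solutions and are complete. What remains is a manifold $\mathcal C$ carrying the Liouville measure.

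**Theorem 3.** *For any number of fields and any $C^2$ potential bounded below, the initial data of singular solutions form a meagre subset of $\mathcal C$ of measure zero.*

We use the canonical measure on cosmological solutions [17]. The idea of passing it through shrinking surfaces comes from proofs that collisions are improbable in celestial mechanics [18]. The difficulty here is that the field range is unbounded, so the surfaces may have infinite measure.

*Proof.* Let $\Sigma_r\subset\mathcal C$ be the surface on which $a=r$ and $H<0$. It is transverse to the flow. On it the constraint determines $\ell b\in(-\pi/2,0)$, so $(\phi,\Pi)$ are coordinates. The symplectic form restricts to $\sum_i d\Pi_i\wedge d\phi_i$. Flow maps between these surfaces therefore preserve $d^n\phi\,d^n\Pi$.

Let $N_r\subset\Sigma_r$ be the Borel set of data whose solutions are singular and have $a(t)<r$ for all $t>0$. We first show that $N_r$ is a null set.

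For each solution, the critical values of $a(t)$ form a null set, by Sard's theorem. By Fubini's theorem we can choose radii $r_j\downarrow0$, all below $r$, that are regular values for almost every datum in $N_r$. Discard the other data.

Let $t_j$ be the first time at which $a=r_j$. Evolution to time $t_j$ maps $N_r$ into $\Sigma_{r_j}$. This map is injective, because an orbit has only one last crossing of $a=r$. It is locally the restriction of a flow map between transverse surfaces, so it preserves measure.

For $a\le r$, Eqs. (8) and (9) and the lower bound on $V$ give $|\dot\phi|\le C/a$, with $C$ independent of the solution. Hence $|\Pi(t_j)|\le Cr_j^2$. Moreover,

$$
r_j^2\,|\phi(t_j)-\phi(0)|\le C\int_0^{t_j}\Big(\frac{r_j}a\Big)^2a\,dt\longrightarrow0 .\tag{11}
$$

The limit follows by dominated convergence, since $r_j\le a$ on $[0,t_j]$ and $a$ is integrable.

Fix $\delta>0$. By (11), each datum is mapped, for all large $j$, into the set

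$$
|\phi|\le\delta r_j^{-2},\qquad|\Pi|\le Cr_j^2 .
$$

The measure of this set is $C\delta^n$, independently of $j$. Fatou's lemma bounds the measure of $N_r$ by $C\delta^n$. Letting $\delta\to0$ shows that $N_r$ is null.

Along a singular solution $a\to0$, so the critical values of $a(t)$ for $t\ge0$ form a closed null subset of $(0,\infty)$. Some rational $r<a(0)$ lies outside this set, and the last crossing of that radius belongs to $N_r$. The singular data are thus contained in countably many images of null sets $\mathbb R\times N_r$ under the $C^1$ flow. They have measure zero.

Finally, each set $\{\int_0^\infty a\,dt\le M\}$ is closed, by continuous dependence and Fatou's lemma. Being null, it is nowhere dense. The union over integers $M$ is meagre. ∎

By time reversal, almost every solution is causally geodesically complete in both directions.

### 3. Scalar fields: The collapse without a bounce

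We now show that "almost every" cannot be replaced by "every". Put

$$
D=-\dot b=\frac{3\kappa}2|\dot\phi|^2-S .
$$

The field equation and $\dot S=-TH$ give

$$
\dot D=H\big(T-9\kappa|\dot\phi|^2\big)-3\kappa\,\dot\phi\cdot\nabla V.\tag{12}
$$

**Theorem 4.** *Let $n=1$. Suppose that for some constant $0<m\le1/(8\ell)$ and all $\phi>\phi_0$,*

$$
V>0,\qquad0<V_{,\phi}\le m\sqrt{2V},
$$

*and that $\int^\infty d\phi/V<\infty$. Let $a_0\le1/(3m)$ satisfy $12\kappa a_0^2V(\phi_0)<1$. Then a continuum of distinct solutions start at $a=a_0$, contract for all $t\ge0$, and end in a Tipler strong singularity.*

*For $V=\frac12m^2\phi^2$, every $a_0\le1/(3m)$ is allowed, and the solutions can be chosen so that*

$$
m/4<-H<4m\qquad\text{for all }t\ge0 .\tag{13}
$$

The proof is a shooting argument of the kind introduced by Ważewski [19].

*Proof.* **Barriers.** Write $q=-b$ and $h=-H=\sin(2\ell q)/(2\ell)$, so that $\dot q=D$. On $[0,\pi/(4\ell)]$, the function $h(q)$ increases from $0$ to $H_*\ge4m$, and $s^2\le2h^2$. Define $q_2$ in this interval by $h(q_2)=4m$. Set $q_1=0$, except for the quadratic potential, where we take $\phi_0=0$ and define $q_1$ by $h(q_1)=m/4$.

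Consider the region

$$
a\le a_0,\qquad\phi>\phi_0,\qquad\dot\phi\ge0,\qquad q_1\le q\le q_2 .
$$

Here $S\ge a_0^{-2}\ge9m^2$, and so

$$
s^2\le32m^2\le\tfrac{32}9S,\qquad\kappa\rho=K+s^2\le6S.\tag{14}
$$

The constraint can be written as

$$
\kappa V=K+s^2-\tfrac13(S+D).\tag{15}
$$

At a point of the region where $D=0$, we have $\kappa\dot\phi^2=2S/3$. Equations (9), (14) and (15) then give $S/6\le\kappa V\le47S/9$. Equation (12) becomes

$$
\ddot q=h\,(6S-T)-3\kappa\dot\phi V_{,\phi},
$$

where

$$
2S\le6S-T\le5S,\qquad 0<3\kappa\dot\phi V_{,\phi}\le m\sqrt{12S\kappa V}<8mS .
$$

At $q=q_2$ this gives $\ddot q>0$, and at $q=0$ it gives $\ddot q<0$. For the quadratic potential, $3\kappa\dot\phi V_{,\phi}=m\sqrt{12S\kappa V}\ge\sqrt2\,mS$. At $h=m/4$ we then have $\ddot q\le(\frac54-\sqrt2)mS<0$. In all cases,

$$
\dot q=0\ \Longrightarrow\ \ddot q>0\ \text{ at }q_2,\qquad
\dot q=0\ \Longrightarrow\ \ddot q<0\ \text{ at }q_1.\tag{16}
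$$

**Initial data.** Fix $\sigma\in(0,1)$. For $u\in[0,1]$, choose

$$
a=a_0,\qquad q=q_1+u(q_2-q_1),\qquad D=\tfrac14(u-\sigma)S,\qquad\dot\phi>0 .
$$

Equation (15) requires a value $\kappa V\ge S/12\ge1/(12a_0^2)>\kappa V(\phi_0)$. On $(\phi_0,\infty)$ the potential is strictly increasing, and it is unbounded because $\int^\infty d\phi/V$ converges. The constraint therefore determines $\phi>\phi_0$ continuously in $u$.

**Shooting.** Let $t_u\in[0,\infty]$ be the first time at which $q=q_1$, $q=q_2$ or $\dot\phi=0$. Until then $a$ decreases and $\phi$ increases, so the solution stays in the region. If $t_u$ is finite, there are two cases.

*Upper exit:* $q(t_u)=q_2$. Then $D\ge0$, so $\dot\phi>0$. By (16), $q>q_2$ immediately afterwards. Thus, for some $t'>t_u$, we have $q>q_1$ and $\dot\phi>0$ on $[0,t']$, and $q(t')>q_2$.

*Lower exit:* $q(t_u)<q_2$. If $\dot\phi(t_u)=0$, then $\ddot\phi=-V_{,\phi}<0$. Otherwise $q=q_1$ and $D\le0$, and (16) gives $q<q_1$ immediately afterwards. Thus, for some $t'>t_u$, we have $q<q_2$ on $[0,t']$, and either $\dot\phi(t')<0$ or $q(t')<q_1$.

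In each case the strict inequalities persist for nearby $u$ and force the same kind of exit. The two kinds therefore define disjoint open subsets of $[0,1]$. The value $u=1$ gives an upper exit, and $u=0$ gives a lower exit. Since $[0,1]$ is connected, some $u$ has $t_u=\infty$.

For this solution, $q_1<q<q_2$ and $\dot\phi>0$ for all $t\ge0$. In the quadratic case this gives (13). Different values of $\sigma$ give different data at $a=a_0$. They lie on different orbits, because $a$ is strictly decreasing afterwards.

**Finite affine length.** Along the solution $S$ increases, since $\dot S=Th>0$. By (9) and the definition of $D$,

$$
a\le CS^{-1/2}=CS^{-3/2}\Big(\frac{3\kappa}2\dot\phi^2-\dot q\Big).
$$

Since $q\ge0$ and $S^{-3/2}$ decreases, integration by parts gives

$$
-\int_0^tS^{-3/2}\dot q\,dt\le q(0)\,S(a_0)^{-3/2}.
$$

By (14), $\dot\phi\le C\sqrt S$ and $V\le CS$. Hence $S^{-3/2}\dot\phi^2\le C\dot\phi/V$, and

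$$
\int_0^\infty a\,dt\le C+C\int_{\phi(0)}^\infty\frac{d\phi}V<\infty .
$$

Theorem 1(d) completes the proof. ∎

For $\gamma=0.2375$ and $\Delta=4\sqrt3\pi\gamma\ell_{\rm Pl}^2$, the theorem covers all masses up to $0.23$ in Planck units. At $a_0=1/(3m)$, the initial density satisfies $\rho/\rho_c\le(9+41\gamma^2)\Delta m^2$. For $m=10^{-6}$, the collapse thus starts at a radius above $3\times10^5\,\ell_{\rm Pl}$ and a density below $10^{-10}\rho_c$. The matter obeys the dominant energy condition throughout.

The mechanism is visible in (8). The quantum bounce occurs at $\rho=\rho_c+K/\kappa$, and this threshold grows as the universe contracts. On the singular solutions the field energy follows the curvature term so closely that the threshold is never reached.

### 4. Scalar fields: The threshold in the potential

The integral condition in Theorem 4 is sharp, as the following converse shows.

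**Theorem 5.** *Let $n$ be arbitrary. Suppose that, for all large $E$, $|\nabla V|\le L(E)$ wherever $V\le E$. Assume that $L$ is positive and nondecreasing, that $L(E)/\sqrt E$ is nonincreasing, and that*

$$
\int^\infty\frac{dE}{E\,L(E)}=\infty.\tag{17}
$$

*Then every solution is causally geodesically complete.*

*Proof.* Suppose a solution is singular. Along it $a\to0$, $V\le C_0/a^2$ for some $C_0>0$, and $|\dot\phi|\le C/a$. In particular $\Pi\to0$.

For large $j$, put $r_j=2^{-j}$ and let $t_j$ be the last time at which $a=r_j$. Define

$$
I_j=\int_{t_j}^\infty a^3|\nabla V|\,dt .
$$

By (5), $|\Pi(t)|\le I_j$ for $t\ge t_j$. We claim that, for some $\delta>0$,

$$
I_j\ge\delta r_j^2\qquad\text{for all large }j.\tag{18}
$$

If not, $I_j/r_j^2\to0$ along a subsequence. Let $t_j'$ be the first time after $t_j$ at which $a=r_j/2$. On $[t_j,t_j']$ we have $a|\dot\phi|\le4I_j/r_j^2\to0$. For large $j$ in the subsequence, this gives

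$$
-D\ge S/2\ge1/(2a^2).
$$

Equations (9) and (12) also give $|\dot D|\le C(a^{-2}+a^{-1}|\nabla V|)$. Since $d(s^2)/dt=-2HD$ and $s^2\le\ell^{-2}$, integration by parts yields

$$
\ln2=\Big|\int_{t_j}^{t_j'}\frac1{2D}\frac{d(s^2)}{dt}\,dt\Big|
\le C\Big(r_j^2+\int_{t_j}^\infty a^2\,dt+I_j\Big).
$$

The right side tends to zero along the subsequence. This contradiction proves (18).

Let $\omega_i$ be the integral of $a$ over the times $t\ge0$ at which $r_{i+1}<a\le r_i$. Then $\sum_i\omega_i<\infty$. At those times $|\nabla V|\le L_i:=L(4^{i+1}C_0)$. The assumptions on $L$ give $L_i\le2^{i-j}L_j$ for $i\ge j$. Hence

$$
\delta r_j^2\le I_j\le\sum_{i\ge j}r_i^2L_i\omega_i\le r_j^2L_j\sum_{i\ge j}2^{j-i}\omega_i .
$$

Dividing by $r_j^2L_j$ and summing over large $j$, we obtain

$$
\delta\sum_j\frac1{L_j}\le2\sum_i\omega_i<\infty .
$$

The part of the integral (17) between $4^{j+1}C_0$ and $4^{j+2}C_0$ is at most $(\ln4)/L_j$. The integral would therefore converge, contrary to assumption. So no solution is singular, and time reversal gives completeness in the past as well. ∎

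Taking $L$ constant covers every potential with bounded gradient. Examples are massless fields, periodic axion potentials and potentials with linear tails.

**Corollary.** *Let $n=1$ and let $V$ be even. Suppose that, for large $\phi$, $V_{,\phi}$ is positive and nondecreasing, while $V_{,\phi}/\sqrt{2V}$ is nonincreasing with limit below $1/(8\ell)$. Then the closed model has solutions with a strong singularity if and only if*

$$
\int^\infty\frac{d\phi}{V(\phi)}<\infty .
$$

*Proof.* If the integral converges, apply Theorem 4 with $m=1/(8\ell)$ and large $\phi_0$.

If it diverges, define $L(V(\phi))=C\,V_{,\phi}(\phi)$ for large positive $\phi$. Choose $C\ge1$ large enough that $L$ also bounds the slope on the remaining compact interval. Then $dE/(EL)=d\phi/(CV)$, and Theorem 5 applies. ∎

For example, a tail $V\propto|\phi|\ln|\phi|$ permits no singular solution, whereas $V\propto|\phi|\ln^2|\phi|$ permits a continuum.

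## V. Summary

We have asked whether holonomy corrections remove all strong singularities from curved isotropic universes, when geodesics are followed over their entire affine range. The answer depends on both the curvature and the matter.

| Curvature | Matter | Strongly singular solutions |
|---|---|---|
| $k=-1$ | arbitrary | none |
| $k=+1$ | arbitrary | exactly those satisfying (10) |
| $k=+1$ | fluid (3), or a finite mixture of fluids with constant $P/\rho$ | none |
| $k=+1$ | scalar fields with $V$ bounded below | a meagre set of measure zero |
| $k=+1$ | the same, with bounded $\nabla V$ | none |
| $k=+1$ | tail $V\propto\phi^\nu$ with $1<\nu<2$, or $V=\frac12m^2\phi^2$ with $0<m\le1/(8\ell)$ | a continuum |

The conclusion of Singh and Vidotto on strong singularities thus holds for their whole family of fluids, and for all matter in the open model. Its extension to arbitrary matter in the closed model is false. For scalar fields it is replaced by completeness for almost all data, with a sharp criterion for the exceptions within the class of the Corollary. Theorems 3–5 use the curvature term only through (9). They therefore also hold when that term keeps its classical form $K=1/a^2$, as in the extrinsic curvature quantization [20].

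These results concern the effective Hamiltonian (6) and do not imply a singularity of the quantum theory. In fact, the criterion shows how inverse volume corrections remove the exceptions. They multiply the gravitational part of (6) by $\min(1,v/v_c)$, where $v_c$ is of Planck size [7, 15]. If the matter Hamiltonian is independent of $b$, then $|H|\le H_*\min(1,a^3/v_c)$. Hence $a^{-3}$ grows at most linearly in time, and (10) is impossible. Parts (a) and (b) of Theorem 1 use only the bound on $H$, so no strong singularity remains. A role for such corrections was found earlier in a closed model without holonomy terms [21] and in a Bianchi IX quantization with unbounded expansion [9]. Theorem 4 shows that they matter even when the expansion is universally bounded.

One case is left open. For steeper potentials, and for quadratic potentials with $m>1/(8\ell)$, Theorem 3 shows that the singular set has measure zero, but we have not determined whether it is empty.
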